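\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{Integer decomposition property of chiseled smooth polytopes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Main result}

Fix the lattice $\Z^d\subset\R^d$. Two lattice polytopes $P$, $Q$ form an \emph{IDP pair} if each lattice point of $P+Q$ is the sum of a lattice point of $P$ and a lattice point of $Q$. If $(kP,P)$ is an IDP pair for all $k\ge1$, then $P$ has the \emph{integer decomposition property}. Oda's conjecture \cite{Oda} predicts this property whenever $P$ is \emph{smooth}, meaning that its normal fan is unimodular. Normal fans will always use inner normals.

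The conjecture was recently proved for $d=3$ \cite{Mic,CL}. In arbitrary dimension it is known for some special families, such as combinatorial products of simplices \cite{Ikeda,CLL}, polytopes cut out by a classical root system \cite{Payne}, and polytopes whose edges all have length at least $2d(d+1)$ \cite{Gub,HH}. This paper does not settle the conjecture. It proves it in every dimension for a class in which the number of facets is unbounded, edges may have length 1, and faces may be unimodular simplices of any dimension.

Let $\Sigma$ be a complete unimodular fan in $\R^d$ with primitive ray generators $v_1,\dots,v_n$. We identify a cone with the set $\tau\subset\{1,\dots,n\}$ of its rays, and put $v_\tau:=\sum_{i\in\tau}v_i$. A \emph{flag} is an ordering $\phi$ of a maximal cone. The \emph{barycentric subdivision} $\Sigma'$ has one maximal cone for each flag $\phi$, generated by the $v_\tau$ with $\tau$ an initial segment of $\phi$. It is again unimodular. Two adjacent maximal cones $\rho\cup\{a\}$ and $\rho\cup\{b\}$ of $\Sigma$ give a relation
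\begin{equation}\label{wall}
v_a+v_b+\sum_{j\in\rho}c_jv_j=0,\qquad c_j\in\Z .
\end{equation}
The fan $\Sigma$ is \emph{locally convex} \cite{LR} if $c_j\le0$ for all $j\in\rho$ in all of these relations. The normal fans of cubes, and of all smooth zonotopes, are examples.

\begin{thm}\label{t:main}
Let $\Sigma$ be a locally convex complete unimodular fan. Let $P$ and $Q$ be lattice polytopes whose normal fans refine $\Sigma$ and are refined by $\Sigma'$. Then $(P,Q)$ is an IDP pair. In particular, $P$ has the integer decomposition property.
\end{thm}

The main examples arise by \emph{chiseling} \cite{Bruns}, that is, by cutting off faces so as to blow up the toric variety. Take a smooth polytope with normal fan $\Sigma$. Choose any family of its faces which contains the intersection of any two members that meet non-transversally, and chisel them in order of increasing dimension. Inside each cone of $\Sigma$ the resulting fan is a nested fan, so it is refined by $\Sigma'$ \cite[Section 7]{Pos}. Theorem~\ref{t:main} applies to every lattice polytope with this fan. In other words, every ample line bundle on a wonderful blow-up of the toric variety of $\Sigma$ along invariant subvarieties is projectively normal.

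Local convexity can be traded for a Minkowski summand.

\begin{thm}\label{t:sum}
Let $P_0$ be a smooth lattice polytope with no triangular $2$-face, and let $\Sigma$ be its normal fan. If $P_1$ is any lattice polytope whose normal fan is refined by $\Sigma'$, then $P_0+P_1$ has the integer decomposition property.
\end{thm}

Being refined by $\Sigma'$ is not enough by itself. If $\Sigma$ is the fan of the $3$-cube, then $\Sigma'$ refines the normal fan of $\conv(0,e_1+e_2,e_1+e_3,e_2+e_3)$, which lacks the integer decomposition property. The following proposition, proved in Section~\ref{sec:gap}, shows what separates Theorem~\ref{t:main} from the full conjecture: it is the requirement that $\Sigma'$ refine the normal fan.

\begin{prop}\label{gap}
Every smooth lattice polytope is a facet of a smooth lattice polytope whose normal fan refines that of a unit cube. Hence Oda's conjecture is equivalent to its special case for such polytopes.
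\end{prop}

As in \cite{CL}, we treat separately the points close to the boundary and those far from it, and for the latter we look for a lattice point in $P\cap(x-Q)$. The flatness theorem used there weakens as $d$ grows. We replace it by Lemma~\ref{cover}, which does not depend on $d$ and whose proof uses the isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. The parallelepipeds to which we apply it are modeled on the corner parallelepipeds of Crespo, Pelayo and Santos \cite{CPS}, and the word ``deep'' below is adapted from that paper.

Both theorems follow from one statement about functions on $\Sigma$. Let $m$ assign an integer $m(\tau)$ to each cone $\tau$, with $m(\emptyset)=0$, and set
\[
P_m:=\{p\in\R^d:\ip{v_\tau}{p}\ge m(\tau)\text{ for all cones }\tau\}.
\]
For a flag $\phi$, let $p_\phi(m)$ be the lattice point with $\ip{v_\tau}{p_\phi(m)}=m(\tau)$ for every initial segment $\tau$ of $\phi$. Let $(e_{\phi,i})_{i\in\phi}$ be the basis dual to $(v_i)_{i\in\phi}$. Flags $\phi$, $\phi'$ of adjacent cones of $\Sigma'$ are related in one of two ways, and in each case we define an integer \emph{length} $\ell(m)$, linear in $m$.
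\begin{enumerate}
\item[(a)] At an \emph{inner wall}, $\phi'$ is obtained from $\phi$ by swapping an entry $a$ with the next entry $b$. Then $p_{\phi'}(m)-p_\phi(m)=\ell(m)(e_{\phi,a}-e_{\phi,b})$.
\item[(b)] At an \emph{outer wall}, $\phi'$ is obtained from $\phi$ by replacing the last entry $a$ by $b$, with $a$, $b$, $\rho$ as in \eqref{wall}. Then $p_{\phi'}(m)-p_\phi(m)=\ell(m)e_{\phi,a}$.
\end{enumerate}
Call $m$ \emph{concave} if all of its lengths are nonnegative. This is equivalent to concavity of the function which is linear on the cones of $\Sigma'$ and sends $v_\tau$ to $m(\tau)$. In that case
\begin{equation}\label{hull}
P_m=\conv\{p_\phi(m):\phi\text{ a flag}\},
\end{equation}
see \cite[Section 6.1]{CLS}. Conversely, a lattice polytope $P$ whose normal fan is refined by $\Sigma'$ equals $P_m$ for the concave function $m(\tau)=\min_{p\in P}\ip{v_\tau}{p}$. Call $m$ \emph{deep} if it is concave and, at every outer wall,
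\begin{equation}\label{deep}
\ell(m)\ge1+\sum_{j\in\rho}\max(c_j,0).
\end{equation}

\begin{thm}\label{t:deep}
Let $\Sigma$ be any complete unimodular fan, and let $m$ and $m'$ be deep. Then every lattice point of $P_{m+m'}$ is the sum of a lattice point of $P_m$ and a lattice point of $P_{m'}$.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $x$ be a lattice point of $P_{m+m'}$, and define its \emph{heights}
\[
u(\tau):=\ip{v_\tau}{x}-m(\tau)-m'(\tau)\ge0 .
\]
If some height is small, we apply the following lemma, proved in Section~\ref{sec:near}.

\begin{lem}\label{near}
Suppose Theorem~\ref{t:deep} holds in dimensions less than $d$, and $u(\tau)<|\tau|$ for some cone $\tau$. Then $x$ is the sum of a lattice point of $P_m$ and a lattice point of $P_{m'}$.
\end{lem}

Otherwise we must find a lattice point in $R:=P_m\cap(x-P_{m'})$. By an \emph{averaged parallelepiped} we mean a translate of a Minkowski sum
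\[
\sum_{k=1}^N\sum_{b\in B_k}[0,\lambda_k]\,b,
\]
where $B_1,\dots,B_N$ are bases of $\Z^d$, and $\lambda_1,\dots,\lambda_N$ are nonnegative reals with sum~1. The next two lemmas, proved in Sections~\ref{sec:far} and~\ref{sec:cover}, finish the induction.

\begin{lem}\label{far}
If $u(\tau)\ge|\tau|$ for all cones $\tau$, then $R$ contains an averaged parallelepiped.
\end{lem}

\begin{lem}\label{cover}
Every averaged parallelepiped contains a lattice point. \qedhere
\end{lem}
\end{proof}

Theorems~\ref{t:main} and~\ref{t:sum} are deduced from Theorem~\ref{t:deep} in Section~\ref{sec:deduce}.

\section{Proof of Lemma~\ref{near}}\label{sec:near}

We will move some facets of $P_m$ inward until $x$ lies on a face, and then slice that face. For $S\subset\{1,\dots,n\}$, define
\[
\kappa_S(\tau):=|S\cap\tau|,\qquad\text{so that}\qquad p_\phi(\kappa_S)=\sum_{i\in S\cap\phi}e_{\phi,i}.
\]
The lengths of $\kappa_S$ at inner walls are 0. At an outer wall, extend the coefficients in \eqref{wall} by $c_a=c_b=1$ and $c_i=0$ for $i\notin\rho\cup\{a,b\}$. Pairing the identity in (b) with $v_a$ and using \eqref{wall} gives
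\begin{equation}\label{kappa}
\ell(\kappa_S)=-\sum_{i\in S}c_i .
\end{equation}
Put $c^+:=\sum_{i=1}^n\max(c_i,0)\ge2$. Then \eqref{deep} reads $\ell(m)\ge c^+-1$.

\begin{lem}\label{shift}
If $S$ is a cone, then $\sum_{i\in S}c_i\le c^+-1$ at every outer wall. Consequently, if $m$ is deep, then $m+\kappa_S$ is concave.
\end{lem}

\begin{proof}
We have $\sum_{c_i>0}c_iv_i=\sum_{c_j<0}|c_j|v_j$, and the indices on the right form a cone, since they lie in $\rho$. If the indices on the left also formed a cone, this point would lie in the relative interiors of two different cones. So $S$ omits some $i$ with $c_i\ge1$, which is the first claim. The second follows from \eqref{kappa}.
\end{proof}

Now suppose $u(\tau)<|\tau|$. Among the subsets $S\subset\tau$ satisfying
\begin{equation}\label{room}
|S\cap\beta|\le u(\beta)\quad\text{for all cones }\beta,
\end{equation}
choose a maximal one. The empty set satisfies \eqref{room} and $\tau$ does not, so there is some $j\in\tau\setminus S$. By maximality, some cone $\alpha\ni j$ has $|S\cap\alpha|=u(\alpha)$. Replace $S$ by $S\cap\alpha$, which preserves \eqref{room}, and set
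\[
g:=m+\kappa_S,\qquad g':=m'.
\]
Both functions are concave by Lemma~\ref{shift}, and $P_g\subset P_m$. Moreover $\alpha\ne\emptyset$, $S\subset\alpha$, and
\begin{equation}\label{onface}
\ip{v_\beta}{x}\ge g(\beta)+g'(\beta)\quad\text{for all cones $\beta$, with equality for $\beta=\alpha$.}
\end{equation}

We first split the coordinates $\ip{v_i}{x}$ with $i\in\alpha$. Let $\beta,\gamma\subset\alpha$. Then $v_\beta+v_\gamma=v_{\beta\cap\gamma}+v_{\beta\cup\gamma}$, and the two vectors on the right lie in a common cone of $\Sigma'$. Concavity therefore gives $g(\beta)+g(\gamma)\le g(\beta\cap\gamma)+g(\beta\cup\gamma)$. Thus $g$ is supermodular on the subsets of $\alpha$, and so is $g'$. We need the following classical facts; see also \cite[Chapters 44 and 46]{Sch}.

\begin{thm}[Edmonds \cite{Edm}]\label{edmonds}
For an integer-valued supermodular function $f$ on the subsets of $\alpha$ with $f(\emptyset)=0$, let $B(f)$ be the set of $y\in\R^\alpha$ such that $\sum_{i\in\beta}y_i\ge f(\beta)$ for all $\beta\subset\alpha$, with equality for $\beta=\alpha$.
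\begin{enumerate}
\item For an ordering $\omega$ of $\alpha$, let $y^\omega$ be the point for which equality holds on all initial segments of $\omega$. Then $B(f)$ is the convex hull of the $y^\omega$.
\item For two such functions $f$ and $f'$, every integer point of $B(f+f')$ is the sum of an integer point of $B(f)$ and an integer point of $B(f')$.
\end{enumerate}
\end{thm}

By \eqref{onface} and part (2), there are integer points $y\in B(g)$ and $y'\in B(g')$ with $y_i+y'_i=\ip{v_i}{x}$ for $i\in\alpha$. Since $\alpha$ is unimodular, we can choose $z\in\Z^d$ with $\ip{v_i}{z}=y_i$ for $i\in\alpha$. Then $z':=x-z$ satisfies $\ip{v_i}{z'}=y_i'$.

It remains to correct $z$ and $z'$ by a lattice vector of
\[
V:=\{r\in\R^d:\ip{v_i}{r}=0\text{ for all }i\in\alpha\}.
\]
Let $\bar\Sigma$ be the quotient of the star of $\alpha$. It is a complete unimodular fan of dimension $d-|\alpha|<d$ in the dual of $V$. Its cones are the sets $\gamma$ disjoint from $\alpha$ for which $\alpha\cup\gamma$ is a cone of $\Sigma$. Its wall relations are the relations \eqref{wall} with $\rho\supset\alpha$, with the terms $j\in\alpha$ deleted. Define integer-valued functions on $\bar\Sigma$ by
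\[
\bar g(\gamma):=g(\alpha\cup\gamma)-\ip{v_{\alpha\cup\gamma}}{z},\qquad
\bar g'(\gamma):=g'(\alpha\cup\gamma)-\ip{v_{\alpha\cup\gamma}}{z'}.
\]
Both vanish at $\emptyset$.

\begin{lem}\label{slice}
The functions $\bar g$ and $\bar g'$ are deep. Moreover, $z+P_{\bar g}\subset P_g$ and $z'+P_{\bar g'}\subset P_{g'}$.
\end{lem}

\begin{proof}
By Theorem~\ref{edmonds}(1), we can write $y$ as a convex combination $\sum_\omega t_\omega y^\omega$. If $\psi$ is a flag of $\bar\Sigma$, then each concatenation $\omega\psi$ is a flag of $\Sigma$. We claim that
\begin{equation}\label{average}
z+p_\psi(\bar g)=\sum_\omega t_\omega\,p_{\omega\psi}(g).
\end{equation}
Indeed, both sides pair to $y_i$ with $v_i$ for $i\in\alpha$. Both pair to $g(\alpha\cup\gamma)$ with $v_{\alpha\cup\gamma}$ for each initial segment $\gamma$ of $\psi$. These vectors span $\R^d$, so \eqref{average} holds.

If $\psi$ and $\psi'$ are adjacent, then $\omega\psi$ and $\omega\psi'$ are adjacent across a wall of the same kind. Also $e_{\psi,i}=e_{\omega\psi,i}$ for $i\in\psi$. So by \eqref{average}, each length of $\bar g$ is a convex combination of the corresponding lengths of $g$. In particular $\bar g$ is concave. At an outer wall we have $S\subset\alpha\subset\rho$, so by \eqref{deep} and \eqref{kappa} each of the corresponding lengths of $g$ is at least
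\[
1+\sum_{j\in\rho}\max(c_j,0)-\sum_{j\in S}c_j\ \ge\ 1+\sum_{j\in\rho\setminus\alpha}\max(c_j,0).
\]
This is condition \eqref{deep} for $\bar\Sigma$, so $\bar g$ is deep. The inclusion $z+P_{\bar g}\subset P_g$ follows from \eqref{hull} and \eqref{average}. The argument for $\bar g'$ is the same, with $\emptyset$ in place of $S$.
\end{proof}

By \eqref{onface} we have $\bar g+\bar g'\le0$, so $0\in P_{\bar g+\bar g'}$. Theorem~\ref{t:deep} for $\bar\Sigma$ gives $r\in V\cap\Z^d$ with $r\in P_{\bar g}$ and $-r\in P_{\bar g'}$. By Lemma~\ref{slice}, $z+r\in P_m$ and $z'-r\in P_{m'}$. These lattice points add up to $x$, which proves Lemma~\ref{near}.

\section{Proof of Lemma~\ref{far}}\label{sec:far}

Let $\phi$ be a flag and $S$ a subset of its entries. By Lemma~\ref{shift} and \eqref{hull},
\[
p_\phi(m)+\sum_{i\in S}e_{\phi,i}=p_\phi(m+\kappa_S)\in P_{m+\kappa_S}\subset P_m .
\]
Taking the convex hull over all $S$, and arguing likewise for $m'$, we get
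\begin{equation}\label{corner}
p_\phi(m)+\sum_{i\in\phi}[0,1]\,e_{\phi,i}\subset P_m,\qquad
p_\phi(m')+\sum_{i\in\phi}[0,1]\,e_{\phi,i}\subset P_{m'}.
\end{equation}

Let $\kappa:=\kappa_{\{1,\dots,n\}}$, so that $\kappa(\tau)=|\tau|$. At an outer wall, \eqref{deep} and \eqref{kappa} give
\[
\ell(m+m'+\kappa)\ge2(c^+-1)-c^+\ge0 .
\]
Hence $m+m'+\kappa$ is concave. The hypothesis of the lemma says that $x\in P_{m+m'+\kappa}$. So by \eqref{hull}, there are $\lambda_\phi\ge0$ with sum 1 such that
\[
x=\sum_\phi\lambda_\phi\Big(p_\phi(m)+p_\phi(m')+\sum_{i\in\phi}e_{\phi,i}\Big).
\]
As the numbers $s_{\phi,i}$ range over $[0,1]$, the points
\[
p=\sum_\phi\lambda_\phi\Big(p_\phi(m)+\sum_{i\in\phi}s_{\phi,i}\,e_{\phi,i}\Big)
\]
form an averaged parallelepiped. For each of them,
\[
x-p=\sum_\phi\lambda_\phi\Big(p_\phi(m')+\sum_{i\in\phi}(1-s_{\phi,i})\,e_{\phi,i}\Big).
\]
By \eqref{corner} and convexity, $p\in P_m$ and $x-p\in P_{m'}$. Thus $p\in R$.

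\section{Proof of Lemma~\ref{cover}}\label{sec:cover}

List the vectors of $B_1,\dots,B_N$, with repetitions, as $b_1,\dots,b_{Nd}$. Let $J_k$ be the set of indices coming from $B_k$, and put $w_j:=\lambda_k$ for $j\in J_k$. Given $r\in\R^d$, we must find $p\in\Z^d$ with
\begin{equation}\label{goal}
p-r=\sum_js_jb_j,\qquad |s_j|\le w_j/2\text{ for all }j.
\end{equation}
We will take $p$ to be a lattice point closest to $r$ in a suitable Euclidean metric.

For $t\in\R^{Nd}$, define a positive definite matrix and a smooth function by
\[
A(t):=\sum_j\exp(t_j)\,b_jb_j^{T},\qquad F(t):=\log\det A(t)-\sum_jw_jt_j .
\]
By the Cauchy--Binet formula, $\det A(t)\ge\exp\big(\sum_{j\in J_k}t_j\big)$ for every $k$. Taking logarithms and averaging with the weights $\lambda_k$ shows that $F\ge0$.

Fix $\varepsilon\in(0,1)$. Since $F\ge0$, the function $F(t)+\varepsilon\sqrt{1+|t|^2}$ attains its minimum. At a minimizer $t$, every partial derivative of $F$ is at most $\varepsilon$. Writing $A=A(t)$, this means
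\begin{equation}\label{leverage}
\exp(t_j)\,b_j^TA^{-1}b_j\le w_j+\varepsilon\quad\text{for all }j.
\end{equation}

Let $p\in\Z^d$ minimize $(p-r)^TA^{-1}(p-r)$. Comparing $p$ with the lattice points $p\pm b_j$ gives
\begin{equation}\label{voronoi}
\big|b_j^TA^{-1}(p-r)\big|\le\tfrac12\,b_j^TA^{-1}b_j .
\end{equation}
Now
\[
p-r=AA^{-1}(p-r)=\sum_js_jb_j,\qquad\text{where } s_j:=\exp(t_j)\,b_j^TA^{-1}(p-r).
\]
By \eqref{leverage} and \eqref{voronoi}, $|s_j|\le(w_j+\varepsilon)/2$. As $\varepsilon\to0$ the $s_j$ stay bounded, so they converge along a subsequence. Since $\Z^d$ is closed, the limit satisfies \eqref{goal}.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:sum}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $P=P_m$ and $Q=P_{m'}$ with $m$ and $m'$ concave. If $m$ had length 0 at an outer wall, then one cone of the normal fan of $P$ would meet the interiors of two maximal cones of $\Sigma$. This is impossible, because that fan refines $\Sigma$. So $\ell(m)\ge1$ at all outer walls. For a locally convex fan this is exactly \eqref{deep}. Hence $m$ is deep, and so is $m'$.

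Since $P+Q\subset P_{m+m'}$, Theorem~\ref{t:deep} shows that $(P,Q)$ is an IDP pair. The last statement follows by applying this to $kP$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sum}]
Write $P_0=P_{m_0}$ and $P_1=P_{m_1}$ with $m_0$ and $m_1$ concave. A deep function plus a concave function is deep. So if $m_0$ is deep, then so is $k(m_0+m_1)$ for all $k\ge1$, and Theorem~\ref{t:deep} gives the result.

To see that $m_0$ is deep, we use two facts of toric Mori theory due to Reid \cite{Reid}. First, the cone generated by the coefficient vectors $(c_i)$ of the relations \eqref{wall} is pointed, so it is generated by those spanning its extreme rays. Call their walls \emph{extremal}. Second, if $\rho$ is extremal and $c_j>0$ for some $j\in\rho$, then $(\rho\cup\{a,b\})\setminus\{j\}$ is a cone of $\Sigma$. In that situation the link of $\rho\setminus\{j\}$ would be a cycle on $a$, $b$, $j$, giving a triangular $2$-face of $P_0$. Therefore $c^+=2$ at every extremal wall.

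Let $S$ be a cone. The function $f:=m_0+\kappa_S$ satisfies $f(\tau)=\sum_{i\in\tau}f(\{i\})$. Hence its length at an outer wall is $-\sum_ic_if(\{i\})$, a linear function of $(c_i)$. At an extremal wall this length is nonnegative, since $\ell(m_0)\ge1$ and, by Lemma~\ref{shift}, $\sum_{i\in S}c_i\le1$. By linearity it is nonnegative at every outer wall. For a given outer wall, take $S=\{a\}\cup\{j\in\rho:c_j>0\}$. By \eqref{kappa}, the inequality $\ell(m_0+\kappa_S)\ge0$ is then \eqref{deep} for $m_0$.
\end{proof}

\section{Proof of Proposition~\ref{gap}}\label{sec:gap}

Let $P\subset\R^d$ be smooth, let $C\subset\R^{d+1}$ be the cone over $P\times\{1\}$, and let $\sigma$ be its dual cone. Every proper face of $\sigma$ is unimodular. Choose a lattice basis contained in $C$, and let $\Pi$ be the unit cube that it spans. The polytope $\conv(0,P\times\{1\})+\Pi$ has normal cone $\sigma$ at the vertex 0, and its normal fan refines that of $\Pi$.

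We resolve this fan away from $\sigma$, by the usual procedure \cite[Section 11.1]{CLS}. First, in order of decreasing dimension, perform a stellar subdivision at a relative interior lattice point of each non-unimodular cone other than $\sigma$. All cones other than $\sigma$ are now simplicial. Then reduce their multiplicities to 1 by further stellar subdivisions. Each center lies in the relative interior of a non-unimodular cone other than $\sigma$, hence outside $\sigma$, so $\sigma$ is never subdivided. Stellar subdivisions preserve polytopality. We obtain a lattice polytope $T$ which has a vertex at 0 with direction cone $C$, is smooth at all other vertices, and has a normal fan refining that of $\Pi$.

Every vertex of $2T$ other than 0 has last coordinate at least 2. Let $\tilde P$ be the part of $2T$ where the last coordinate is at least 1. It has $P\times\{1\}$ as a facet. At a vertex $(p,1)$ of this facet, the primitive edge vectors are $(p,1)$ and those of $P$ at $p$, and these form a lattice basis. So $\tilde P$ is smooth. Its normal fan is a stellar subdivision of that of $T$, so it refines that of $\Pi$. Finally, the integer decomposition property passes to faces, so if $\tilde P$ has it, then so does $P$.

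\begin{thebibliography}{99}

\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{Bruns} W. Bruns, \emph{The quest for counterexamples in toric geometry}, arXiv:1110.1840.

\bibitem{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem{CPS} L. Crespo, \'A. Pelayo, and F. Santos, \emph{Ewald's conjecture and integer points in algebraic and symplectic toric geometry}, arXiv:2310.10366.

\bibitem{CLL} J. Curtis, T. Le, and C. Lowen, \emph{On smooth combinatorial products of simplices}, arXiv:2609.25181.

\bibitem{CL} J. Curtis and G. Liu, \emph{Integer decomposition property of three-dimensional smooth polytopes: a shorter proof}, arXiv:2610.17270.

\bibitem{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69--87.

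\bibitem{Forster} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002), 612--625.

\bibitem{Gub} J. Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. 230 (2012), 372--389.

\bibitem{HH} C. Haase and J. Hofmann, \emph{Convex-normal (pairs of) polytopes}, Canad. Math. Bull. 60 (2017), 510--521.

\bibitem{Ikeda} A. Ikeda, \emph{Subvarieties of generic hypersurfaces in a nonsingular projective toric variety}, Math. Z. 263 (2009), 923--937.

\bibitem{LR} N. C. Leung and V. Reiner, \emph{The signature of a toric variety}, Duke Math. J. 111 (2002), 253--286.

\bibitem{Mic} M. Micha{\l}ek, manuscript on three-dimensional smooth polytopes, 2026, as cited in \cite{CL}.

\bibitem{Oda} T. Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv:0812.1418.

\bibitem{Payne} S. Payne, \emph{Lattice polytopes cut out by root systems and the Koszul property}, Adv. Math. 220 (2009), 926--935.

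\bibitem{Pos} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{Reid} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
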